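\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Wc}{\mathcal{W}^{c}}
\newcommand{\KK}{\mathcal{K}}

\title{The collision manifold and all ejection-collision orbits\\
of the planar circular restricted three body problem at high energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the collision manifold of the planar circular restricted three body problem for every mass ratio and every Jacobi constant $C\le -6$. For each $n\ge1$, each primary ejects exactly one orbit which collides after $n$ half turns around the two primaries, and there are no other ejection-collision orbits. These orbits form real analytic branches which never bifurcate. They accumulate on a single hyperbolic periodic orbit, and the closure of the collision manifold is obtained by adding the stable manifold of that orbit. In particular, collision orbits are nowhere dense at these energies. As the mass ratio tends to zero the description extends to every $C<-2\sqrt2$, and this threshold is sharp. The proofs are not computer assisted.
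\end{abstract}

\section{Introduction}

A basic problem of celestial mechanics is to say which initial conditions end in collision. They form the collision manifold. Near a binary collision this set is a smooth cylinder, but the flow may then stretch and fold it, and its global position in phase space is hard to control. Siegel and Alekseev asked whether it can be dense in an open set; see \cite{GKZ}. Arioli and Mireles James \cite{AMJ} begin their paper with the problem of locating this manifold, and observe that a full answer is available only for the Kepler problem and a few other integrable systems.

Most work on the circular restricted three body problem (CRTBP) has therefore concentrated on ejection-collision orbits, which collide in both time directions. Some results are perturbative \cite{Ll,LL,SORS,GLS1,GLS2}, some use Floer homology \cite{FZ}, and some are computer assisted \cite{CKM,AMJ}. In \cite{AMJ}, five orbits from one primary to the other are validated at given parameter values, and three families are followed through saddle node bifurcations. These works exhibit orbits, or count those of a fixed type in a limiting regime. To our knowledge, none of them lists all the ejection-collision orbits on an energy level, or identifies the closure of the collision manifold.

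The present paper does both, for all mass ratios and all $C\le-6$. This range contains one of the parameter pairs of \cite{AMJ}. For small mass ratios we reach the optimal range $C<-2\sqrt2$. We do not describe the collision manifold above $-2\sqrt2$, where the folds of \cite{AMJ} lie and where the density question remains open. Nor do we claim that $-6$ is the best constant valid for all masses.

The model for our argument is the work of Klein and Knauf \cite{KK} on fixed Coulomb centers, where the regularized motion at positive energy is a geodesic flow of negative curvature. Rotation of the primaries causes two difficulties. The curvature which enters the variational equation is no longer negative. Moreover, an orbit can lose energy to the primaries and fall back from far away. We overcome the first with an explicit supersolution of the variational equation, and the second with a barrier for the radial velocity.

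Section \ref{sec:eq} recalls the equations and their regularization, and Section \ref{sec:res} states the results. The barrier is constructed in Section \ref{sec:esc} and the supersolution in Section \ref{sec:var}. Section \ref{sec:bvp} solves the two point boundary value problem. The classification is completed in Section \ref{sec:proofs}, and Section \ref{sec:sharp} shows that the threshold is sharp. Appendix \ref{sec:lit} comments further on earlier work.

\section{The planar circular restricted three body problem}\label{sec:eq}

We use the normalization of \cite{AMJ}, in complex notation $z=x+iy$. The primaries have masses $m_1=1-\mu$ and $m_2=\mu\in(0,1/2]$, and sit at $z_1=\mu$ and $z_2=\mu-1$. Put $r=|z|$, $r_j=|z-z_j|$, and
\[
U=\sum_j\frac{m_j}{r_j},\qquad g=\nabla U,\qquad S=\Delta U=\sum_j\frac{m_j}{r_j^3},\qquad
\Omega=\frac{r^2+\mu(1-\mu)}2+U .
\]
The equation of motion is
\begin{equation}\label{eq:ode}
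\ddot z=-2i\dot z+\nabla\Omega=-2i\dot z+z+g,
\end{equation}
and $C=2\Omega-|\dot z|^2$ is the Jacobi constant. On a level of $C$ the speed $v=|\dot z|$ satisfies
\[
v^2=k+2U,\qquad\text{where}\quad k=r^2+2h,\quad 2h=\mu(1-\mu)-C .
\]
We always have $h>0$, so that $v>r$. Since $m_1+m_2=1$, the Cauchy--Schwarz and Jensen inequalities give
\begin{equation}\label{eq:CS}
|g|^2\le US,\qquad S\ge U^3 .
\end{equation}
Equation \eqref{eq:ode} is reversible: if $z(t)$ is a solution, then so is $\bar z(-t)$.

\subsection{Regularized coordinates for both collisions}

Both collisions are regularized by Birkhoff's substitution \cite{Bi,Sz}, which we write as
\[
z=\mu-\tfrac12+\tfrac12\cosh\zeta,\qquad \zeta=\xi+i\eta\in\mathbb C .
\]
Its deck transformations are generated by $\zeta\mapsto-\zeta$ and $\zeta\mapsto\zeta+2\pi i$. The branch points $n\pi i$ lie over $z_1$ for even $n$ and over $z_2$ for odd $n$. The imaginary axis covers the segment $[z_2,z_1]$. We have $r_{1,2}=(\cosh\xi\mp\cos\eta)/2$ and $|dz/d\zeta|^2=r_1r_2$. Hence the Jacobi metric
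\[
v^2|dz|^2=(k\,r_1r_2+2m_1r_2+2m_2r_1)\,|d\zeta|^2
\]
is real analytic and positive on the whole $\zeta$ plane. Lengths and distances refer to this metric unless stated otherwise. Its arclength $s$ satisfies $ds=v^2dt$.

Let $T=\dot z/v$ and $N=iT$, and let subscripts denote components in this frame. By \eqref{eq:ode}, $\dot v=\Omega_T$, and an orbit has Euclidean curvature $(\Omega_N-2v)/v^2$. Its geodesic curvature in the Jacobi metric is therefore
\[
f=-2/v^2 .
\]
This is an analytic function of $\zeta$, negative except at the branch points. We call a curve in the $\zeta$ plane with geodesic curvature $f$ a \emph{trajectory}. Trajectories bend to the right. They project to the solutions of \eqref{eq:ode} with Jacobi constant $C$, continued through collision, and collisions correspond to passages through branch points. By the Maupertuis principle, trajectories are also the geodesics of
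\[
F=v\,|dz|+x\,dy-y\,dx ,
\]
which is a Finsler metric on the $\zeta$ plane because $v>r$.

The regularized energy level $M_C$ is the unit tangent bundle of the $\zeta$ plane modulo the deck transformations. It contains one collision circle for each primary.

\begin{definition}
The collision manifold $\Wc\subset M_C$ is the set of points whose forward orbit meets a collision circle. The ejection manifold is its image under the reversing symmetry. An ejection-collision orbit is a collision free solution on a bounded open time interval which tends to a primary at both ends. It has \emph{order} $n\ge0$ if the endpoints of its lift to the $\zeta$ plane differ by $\pm n\pi i$.
\end{definition}

An orbit of odd order goes from one primary to the other. An orbit of even order returns to the primary which ejected it.

\section{Statement of the main results}\label{sec:res}

In the first three theorems $\mu\in(0,1/2]$ is arbitrary, $C\le-6$, and $D$ is the disk $|z|\le r_*$ with $r_*=5/4$.

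\begin{theorem}\label{th:list}
For each primary and each $n\ge1$ there is exactly one ejection-collision orbit of order $n$ ejected from that primary. There is none of order $0$. The orbit of order $n$ lies in $D$ and makes $n$ clockwise half turns around the segment $[z_2,z_1]$, meeting the segment only at its two collisions. Along this orbit the ejection and collision manifolds intersect transversally in $M_C$. The ejection angles $\theta_n$ increase strictly with $n$, and converge exponentially fast to a limit $\theta_\infty$.
\end{theorem}

The next theorem accounts for all remaining ejection orbits.

\begin{theorem}\label{th:manifold}
Exactly one regularized orbit $\gamma$ stays in $D$ for all time. It is a hyperbolic periodic orbit, and traces a simple clockwise curve around $[z_2,z_1]$. The orbit ejected at angle $\theta_\infty$ converges to $\gamma$. Every orbit ejected at an angle other than $\theta_1,\theta_2,\dots,\theta_\infty$ has no further collision and escapes to infinity with $\liminf\dot r>0$. Moreover
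\[
\overline{\Wc}=\Wc\cup W^s(\gamma).
\]
The initial conditions leading to collision are nowhere dense in each such energy level, and in the open subset $\{C<-6\}$ of phase space.
\end{theorem}

We turn to the dependence on parameters.

\begin{theorem}\label{th:branch}
For each primary and each $n\ge1$, the orbit of order $n$ depends real analytically on $(\mu,C)\in(0,1/2]\times(-\infty,-6]$. These families are disjoint, contain every ejection-collision orbit, and undergo no bifurcation.
\end{theorem}

For example, Solution 3 of \cite{AMJ}, at $(\mu,C)=(1/2,-6)$, continues uniquely to all mass ratios and to $C=-\infty$. The last theorem locates the end of this regime when the mass ratio is small.

\begin{theorem}\label{th:sharp}
\textup{(a)} For every $C_0<-2\sqrt2$ there are $\mu_0>0$ and $r_*\in(1,5/4]$ such that Theorems \ref{th:list}--\ref{th:branch} also hold for $0<\mu<\mu_0$ and $-6\le C\le C_0$.

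\textup{(b)} Let $-2\sqrt2<C<-2$ and $R\in\mathbb N$. For all sufficiently small $\mu>0$ there are at least $R$ ejection-collision orbits with Jacobi constant $C$ which leave the disk $|z|\le R$.
\end{theorem}

We prove Theorems \ref{th:list}--\ref{th:branch} and Theorem \ref{th:sharp}(a) together, assuming one of the following.
\begin{itemize}
\item[(A)] $C\le-6$ and $r_*=5/4$. Then $h\ge3$.
\item[(B)] $-6\le C\le C_0<-2\sqrt2$, the radius $r_*>1$ is close enough to $1$, and $\mu$ is small enough in terms of $r_*$. Then $\sqrt2<-C_0/2\le h\le4$.
\end{itemize}

\section{Orbits which leave the disk}\label{sec:esc}

\begin{lemma}\label{lem:esc}
There is a smooth function $B$ on $[r_*,\infty)$, independent of $C$, with $B(r_*)=0$, $B'(r_*)>0$, $B>0$ on $(r_*,\infty)$ and $B(\infty)>0$, which has the following property. If at time $0$ an orbit satisfies $r\ge r_*$ and $\dot r\ge\sqrt{2B(r)}$, then $\dot r>\sqrt{2B(r)}$ for all $t>0$.
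\end{lemma}

In particular, an orbit which reaches $\partial D$ from inside, even tangentially, escapes to infinity and never returns. By reversibility, an orbit which enters $D$ has come from infinity with $\dot r\le-\sqrt{2B(r)}$.

\begin{proof}
In polar coordinates $(r,\vartheta)$ put $L=r^2(\dot\vartheta+1)$. Then $\ddot r=L^2/r^3+\partial_rU$. We will choose a number $\ell>0$ and a function $\widetilde U(r)$ tending to $0$ at infinity, and set
\[
c_0=\frac{\ell^2}{2r_*^2}-\widetilde U(r_*),\qquad B(r)=c_0+\widetilde U(r)-\frac{\ell^2}{2r^2}.
\]
The choice will be such that, for $r\ge r_*$,
\begin{equation}\label{eq:barrier}
\partial_rU\ge\widetilde U',\qquad h>\ell+c_0+\widetilde U-U .
\end{equation}
Assume this for the moment. If $\dot r^2\le2B(r)$, then $r^2\dot\vartheta^2=v^2-\dot r^2>(r+\ell/r)^2$. Hence $|L|>\ell$, and so $\ddot r>B'(r)$. It follows that $\ddot r>0$ when $r=r_*$ and $\dot r=0$. It also follows that $\dot r^2/2-B(r)$ has positive derivative whenever it is nonpositive and $\dot r>0$. Thus this quantity is positive for $t>0$ as long as $\dot r>0$. As $B>0$ beyond $r_*$, the derivative $\dot r$ cannot vanish. This gives the lemma.

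\emph{Case (A).} Take $\ell=2$ and $\widetilde U=1/r+r_*^4/(3r^3)$. Then $c_0=19/300$. The function $r^3B=c_0r^3+r^2-2r+r_*^4/3$ has positive derivative for $r\ge1$, so $B$ has the required signs. The Legendre expansion of the potential is
\[
U=\sum_{n\ge0}\frac{\sigma_nP_n(-\cos\vartheta)}{r^{n+1}},\qquad \sigma_n=\mu(1-\mu)^n+(1-\mu)(-\mu)^n\ge0,
\]
with $\sigma_0=1$ and $\sigma_1=0$. Since $|P_n|\le1$,
\[
-\partial_rU-\frac1{r^2}\le\Big(\frac{r_*}r\Big)^4\sum_{n\ge2}\frac{(n+1)\sigma_n}{r_*^{n+2}}
=\Big(\frac{r_*}r\Big)^4\Big[\frac{\mu}{(\frac14+\mu)^2}+\frac{1-\mu}{(r_*+\mu)^2}-\frac1{r_*^2}\Big]
\le\Big(\frac{r_*}r\Big)^4 .
\]
This is the first inequality in \eqref{eq:barrier}. By Jensen's inequality,
\[
U\ge\big(r^2+\mu(1-\mu)\big)^{-1/2}\ge\frac1r-\frac1{8r^3}.
\]
So $\widetilde U-U\le r_*/3+1/(8r_*^3)<1/2$, and the second inequality follows from $h\ge3$.

\emph{Case (B).} Take $\ell=\sqrt2\,r_*^{3/2}$ and $\widetilde U=r_*/r$. Then $c_0=r_*-1>0$, and $r^2B$ has positive derivative. As $\mu\to0$ we have $r^2|g|\to1$ uniformly on $r\ge r_*$, which gives the first inequality. For the second, $\ell+c_0+\widetilde U-U\le\sqrt2\,r_*^{3/2}+2(r_*-1)+\mu$. This is less than $-C_0/2$ when $r_*-1$ and $\mu$ are small.
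\end{proof}

\section{The variational equation}\label{sec:var}

In this section primes denote $d/ds$. Let $K_0=-v^{-2}\Delta\log v$ be the Gaussian curvature of the Jacobi metric. If a curve of geodesic curvature $f$ is displaced by $Y$ along its left unit normal $\nu=N/v$, its geodesic curvature changes to first order by $Y''+(K_0+f^2)Y$. So the normal component of a variation through trajectories satisfies
\begin{equation}\label{eq:jacobi}
Y''+\KK Y=0,\qquad \KK=K_0+f^2-\partial_\nu f .
\end{equation}
The coefficient $\KK$ is analytic on the unit tangent bundle of the $\zeta$ plane. From $v\nabla v=\nabla\Omega$ and $\Delta\Omega=2+S$ we obtain
\begin{equation}\label{eq:curv}
v^4\KK=2\Big(1-\frac{\Omega_N}v\Big)^2+\frac{2\Omega_T^2}{v^2}-S .
\end{equation}
For $\mu=0$ and $r=1$ the right side equals $1$ at every energy, so we cannot argue from the sign of $\KK$. The following lemma is the substitute.

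\begin{lemma}\label{lem:super}
Let $\psi=\rho-r^2$, with $\rho=4$ in case \textup{(A)} and $\rho=5/4$ in case \textup{(B)}. Then $\psi>0$ on $D$. There is $q_0>0$ such that $\psi''+\KK\psi\le-q_0$ along every trajectory, at every point over $D$.
\end{lemma}

\begin{proof}
The expression $\psi''+\KK\psi$ is a continuous function on the compact part of $M_C$ over $D$. It suffices to show that it is negative at each point.

\emph{Step 1: a general lower bound.} Away from the primaries put
\[
a=z\cdot T,\qquad b=z\cdot N,\qquad \alpha=v-b,\qquad \omega=\psi/v^2 .
\]
Then $a^2+b^2=r^2$, $\Omega_T=a+g_T$ and $\Omega_N=b+g_N$. We have $\psi'=-2a/v$ and $\dot a=v+b(\Omega_N-2v)/v$, so that
\[
v^4\psi''=-2(\alpha^2-a^2+bg_N-ag_T).
\]
Together with \eqref{eq:curv}, this shows that $\Psi=-v^4(\psi''+\KK\psi)$ equals $G+c\cdot g+\psi S-2\omega|g|^2$, where
\[
G=2(1-\omega)\alpha^2-2(1+\omega)a^2,\qquad c=(2b+4\omega\alpha)N-(2+4\omega)aT .
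\]
By \eqref{eq:CS}, $\psi S-2\omega|g|^2\ge\omega(v^2-2U)S=\omega kS$. Hence
\begin{equation}\label{eq:Psi}
\Psi\ge G+c\cdot g+\omega kS .
\end{equation}
Substituting $a^2=r^2-b^2$ and completing squares in $b$ gives the identities
\begin{align}
G&=\big(2b-(1-\omega)v\big)^2+(1+\omega)(2h+2U-\rho),\label{eq:G}\\
|c|^2&=(1+2\omega)^2(2\rho+2r^2)-2\omega\big(4b-(1-2\omega)v\big)^2 .\label{eq:c}
\end{align}

\emph{Step 2: the collision circles.} As $z\to z_j$ we have $v^2r_j\to2m_j$, $|c|\to2|z_j|$ and $G=O(v^2)$. Also $m_j|z_j|=\mu(1-\mu)$. So \eqref{eq:Psi} gives
\[
\liminf_{z\to z_j}\frac{\Psi}{v^4}\ge\frac{\psi k-4\mu(1-\mu)}{8m_j^2},
\]
with $\psi k$ evaluated at $z_j$. This is positive in both cases. It remains to prove that $\Psi>0$ away from the primaries.

\emph{Step 3: case (A).} By \eqref{eq:CS} and \eqref{eq:Psi}--\eqref{eq:c},
\[
\Psi\ge(1+\omega)(v^2-r^2-4)+\omega kS-(1+2\omega)\sqrt{8+2r^2}\,\sqrt{US}.
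\]
For fixed $r,U,S$, each of the three terms, taken with its sign, increases with $h$. So we may put $h=3$. With $\tau=r^2\le25/16$, the right side multiplied by $v^2$ is then
\[
4(U+1)(U+5)+(4-\tau)(6+\tau)S-(14-\tau+2U)\sqrt{8+2\tau}\,\sqrt{US}.
\]
The factor $(4-\tau)(6+\tau)$ decreases with $\tau$. The factor $(14-\tau+2U)\sqrt{8+2\tau}$ increases, since its derivative has the sign of $6-3\tau+2U$. Taking $\tau=25/16$, we are left to prove that
\[
Q=4(U+1)(U+5)+18.4\,S-(41.5+6.7\,U)\sqrt{US}>0\qquad\text{for }S\ge U^3>0 .
\]
Regard $Q$ as a quadratic in $\sqrt S$. If $U\le3/2$, its discriminant is negative, because $(U+1)(U+5)\ge10U$ and
\[
(41.5+6.7\,U)^2U<2700\,U<294.4\,(U+1)(U+5).
\]
If $U\ge3/2$, then $36.8\,U>41.5+6.7\,U$, so $Q$ is increasing for $\sqrt S\ge U^{3/2}$. At $S=U^3$,
\[
Q=11.7\,U^3-37.5\,U^2+24\,U+20=11.7\,U(U-1.7)^2+(2.28\,U^2-9.813\,U+20).
\]
The last quadratic has negative discriminant. Thus $Q>0$.

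\emph{Step 4: case (B), the limiting inequality.} Let $0<r\le1$ and $h\ge\sqrt2$, and treat $v$ as an independent variable with $v^2\ge k+2/r$. We claim that
\[
\Psi_0=G+\frac{\omega k-c\cdot z}{r^3}>0 .
\]
Indeed $c\cdot z=2b^2+4\omega\alpha b-(2+4\omega)a^2$, so the total coefficient of $a^2$ in $\Psi_0$ is nonnegative. Since $h\ge\sqrt{2r}$, we have $\alpha\ge v-r\ge\sqrt{2/r}$. Using $|b|\le r$,
\[
\Psi_0\ge2(1-\omega)\alpha^2-\frac2r-\frac{4\omega\alpha}{r^2}+\frac{\omega k}{r^3}
\ge(1-2\omega)\alpha^2-\frac{4\omega\alpha}{r^2}+\frac{\omega k}{r^3}.
\]
This quadratic in $\alpha$ is positive if $4\omega<(1-2\omega)kr$, that is, if $4\psi<kr(v^2-2\psi)$. The last inequality holds because $k\ge2\sqrt2>2\psi$, so that
\[
kr(v^2-2\psi)\ge2k\ge4\sqrt2>5\ge4\psi .
\]

\emph{Step 5: case (B), small $\mu$.} Suppose that $\Psi\le0$ along a sequence of states with $\mu\to0$, $\limsup r\le1$ and $h\in[\sqrt2,4]$. After passing to a subsequence, $z$, $T$ and $h$ converge, and $v$ converges or tends to infinity. By \eqref{eq:c}, the vector $c$ is bounded. The contribution of the $j$th primary to $c\cdot g+\omega kS$ is at least
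\begin{equation}\label{eq:one}
\frac{m_j}{r_j^2}\Big(\frac{\psi k}{v^2r_j}-|c|\Big).
\end{equation}
For $j=2$, this tends to $0$ if $r_2$ has a positive limit. If $r_2\to0$ it is eventually positive, because then $v^2r_2\to0$.

If $z\to0$, then $v^2r_1\to2$ and $c\to0$. So \eqref{eq:one} tends to $+\infty$ for $j=1$, while $G>0$ by \eqref{eq:G}. If $z$ has a nonzero limit and $v\to\infty$, then $G\to\infty$ and the contribution of the first primary is bounded. In the remaining case, $G$ plus that contribution converges to a value of $\Psi_0$, which is positive by Step 4. Each case contradicts $\Psi\le0$.
\end{proof}

From now on $K$ and $\lambda$ denote positive constants, depending on $\mu$ and $C$, which may change from line to line.

\begin{lemma}\label{lem:decay}
Let $Y$ solve \eqref{eq:jacobi} along a trajectory of length $l$ lying over $D$. Then
\begin{equation}\label{eq:decay}
|Y(s)|\le K\big(|Y(0)|e^{-\lambda s}+|Y(l)|e^{-\lambda(l-s)}\big),\qquad 0\le s\le l .
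\end{equation}
In particular there are no conjugate points. If $Y(0)=0$ and $l\ge1$, then
\begin{equation}\label{eq:growth}
|Y'(0)|\le Ke^{-\lambda l}|Y(l)| .
\end{equation}
\end{lemma}

\begin{proof}
The quotient $Z=Y/\psi$ satisfies $Z''+2(\psi'/\psi)Z'=(q/\psi)Z$, where $q=-(\psi''+\KK\psi)\ge q_0$. The coefficients are bounded, so $e^{\pm\lambda s}$ are supersolutions for small $\lambda$. The maximum principle gives \eqref{eq:decay}. As $\KK$ is bounded, there is a fixed $s_0\in(0,1]$ with $|Y(s_0)|\ge s_0|Y'(0)|/2$ whenever $Y(0)=0$. Applying \eqref{eq:decay} at $s_0$ gives \eqref{eq:growth}.
\end{proof}

\section{The boundary value problem}\label{sec:bvp}

Let $\Sigma$ be the preimage of the interior of $D$ in the $\zeta$ plane. Modulo $2\pi i$ it is a double cover of a disk branched at two points, hence an annulus. So $\Sigma$ is a simply connected strip around the imaginary axis, with an upper end $\eta\to+\infty$ and a lower end $\eta\to-\infty$. By Lemma \ref{lem:esc}, a trajectory with both endpoints in $\Sigma$ lies in $\Sigma$.

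\begin{lemma}\label{lem:unique}
Given distinct $p,p'\in\Sigma$, there is exactly one trajectory from $p$ to $p'$, and it depends analytically on $p$ and $p'$. No trajectory from $p$ returns to $p$. If a trajectory in $\Sigma$ has length $l$, and $\Delta\eta$ is the change in $\eta$ between its endpoints, then
\begin{equation}\label{eq:quasi}
K^{-1}|\Delta\eta|\le l\le K(1+|\Delta\eta|).
\end{equation}
\end{lemma}

\begin{proof}
We follow the proof of the Cartan--Hadamard theorem. Let $\exp_p$ be the exponential map of $F$. Let $\mathcal D$ be the set of vectors $w$ such that $\exp_p(tw)\in\Sigma$ for $0\le t\le1$. This set is open and star shaped. The map $\exp_p$ is $C^1$, and by Lemma \ref{lem:decay} it is a local diffeomorphism on $\mathcal D$.

Let $\beta$ be a smooth path in $\Sigma$, and let $w(u)\in\mathcal D$ be a lift defined for $0\le u<u_0$. By the Gauss lemma and the fundamental inequality of Finsler geometry \cite{BCS},
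\begin{equation}\label{eq:gauss}
F(w(u))\le F(w(0))+\text{($F$-length of $\beta$)} .
\end{equation}
So $w(u)$ has an accumulation point $w_*$ as $u\to u_0$. The corresponding trajectory lies in $\overline\Sigma$ and ends at $\beta(u_0)\in\Sigma$. Hence $w_*\in\mathcal D$, and the lift extends. Thus $\exp_p\colon\mathcal D\to\Sigma$ is a covering, and therefore a diffeomorphism. Analyticity follows from the implicit function theorem.

By \eqref{eq:gauss} with $w(0)=0$, trajectories minimize $F$-length among paths in $\Sigma$. On $\overline\Sigma$, the metric $F$ is comparable to the Jacobi metric and to $|d\zeta|$, and the strip is periodic. This gives \eqref{eq:quasi}.
\end{proof}

By \eqref{eq:quasi}, a trajectory which stays in $\Sigma$ for all $s\ge0$ tends to one of the ends. A trajectory which stays in $\Sigma$ for all $s\in\mathbb R$ runs from one end to the other.

\begin{lemma}\label{lem:ends}
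From a given point of $\Sigma$, at most one trajectory tends to the upper end within $\Sigma$. At most one trajectory in $\Sigma$ runs from the lower end to the upper end.
\end{lemma}

\begin{proof}
Take two trajectories of the first kind, and stop them where $\eta=R$, with $R$ large. Join their endpoints by a path in $\Sigma$ of length at most $K$. Lemma \ref{lem:unique} gives a family of trajectories from the common initial point to the points of this path. The normal component $Y$ of the variation has $Y(0)=0$, and $Y'(0)$ is the rate of change of the initial angle. By \eqref{eq:growth} and \eqref{eq:quasi}, the two initial angles differ by at most $Ke^{-\lambda R}$. Let $R\to\infty$.

For two trajectories of the second kind, take arcs from $\eta=-R$ to $\eta=R$. Join the initial points, and also the final points, by paths of length at most $K$. We get a family of trajectories $\sigma_u$, $0\le u\le1$, interpolating between the two arcs. Fix a point $p$ on the first trajectory, independent of $R$. By \eqref{eq:decay} and \eqref{eq:quasi}, the normal velocity of the family is at most $Ke^{-\lambda R}$ within distance $1$ of $p$. Starting at $p$ and moving with this normal velocity, we reach $\sigma_1$ after a distance of at most $Ke^{-\lambda R}$. Letting $R\to\infty$ shows that $p$ lies on the second trajectory. As $p$ was arbitrary, the two trajectories coincide.
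\end{proof}

We now compare trajectories with the imaginary axis $A$. The reflection $\zeta\mapsto-\bar\zeta$ is an isometry of the Jacobi metric, so $A$ is a geodesic of that metric. Since $f<0$ except at isolated points, we have the following fact.
\begin{equation}\label{eq:left}
\text{Near a point of tangency, $A$ lies strictly to the left of the trajectory, except at that point.}
\end{equation}

\begin{lemma}\label{lem:axis}
For $\eta>0$, let $\varphi(\eta)$ be the argument of the initial velocity of the trajectory from $0$ to $i\eta$, chosen continuously with $\varphi(0^+)=\pi/2$. Then $\varphi'>0$ and $\varphi<3\pi/2$. Consequently a trajectory from $0$ meets $A$ at most once more, and the trajectory from $0$ to $i\eta$ lies in $\{\xi<0\}$ between its endpoints. The same statements hold with any other branch point in place of $0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:unique}, the initial angle and the arclength of trajectories from $0$ are polar coordinates on $\Sigma\setminus\{0\}$. There are no conjugate points, so the angle increases to the left of each such trajectory.

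If $\varphi'(\eta)=0$, then the trajectory to $i\eta$ is tangent to $A$ there. By \eqref{eq:left}, $\eta$ is a strict local minimum of $\varphi$. Applying \eqref{eq:left} at $0$ shows that $\varphi>\pi/2$ for small $\eta$. A critical point would therefore be preceded by a local maximum, which is impossible. Hence $\varphi'>0$.

The trajectory with initial angle $3\pi/2$ satisfies $\zeta(-s)=\overline{\zeta(s)}$, by reversibility. If it met the real axis again within $\Sigma$, it would form a loop, contrary to Lemma \ref{lem:unique}. So it stays in $\{\eta<0\}$ while in $\Sigma$, and $\varphi$ never takes the value $3\pi/2$.

Thus the trajectories which reach the upper half of $A$ have distinct initial angles in $(\pi/2,3\pi/2)$. By the symmetry $\zeta\mapsto-\zeta$, those which reach the lower half have distinct initial angles in the opposite half circle. The remaining assertions follow. We used only symmetries which are present at every branch point.
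\end{proof}

\section{Branches of ejection-collision orbits and their limit}\label{sec:proofs}

We treat ejection from $m_1$. For $m_2$, replace the base point $0$ by $\pi i$.

\begin{proof}[Proof of Theorems \ref{th:list} and \ref{th:branch}]
After a deck transformation, an ejection-collision orbit of order $n$ lifts to a trajectory from $0$ to $n\pi i$. By Lemma \ref{lem:unique} there is no such trajectory for $n=0$, and exactly one for $n\ge1$. It lies in $\Sigma$. By Lemma \ref{lem:axis}, it lies in $\{\xi<0\}$ between its endpoints. So it has no intermediate collision, and its projection avoids the segment $[z_2,z_1]$. In $\{\xi<0\}$, an increase of $\eta$ by $n\pi$ corresponds to $n$ clockwise half turns.

Along this orbit, the tangent planes of the ejection and collision manifolds are spanned by the flow direction and by the solutions of \eqref{eq:jacobi} vanishing at the first and at the last endpoint, respectively. These two solutions are independent by Lemma \ref{lem:decay}. So the intersection is transverse.

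Near $0$ we have $z-z_1=\zeta^2/4+O(\zeta^4)$, so $\theta_n=2\varphi(n\pi)$. By Lemma \ref{lem:axis}, this sequence increases strictly within an interval of length $2\pi$. By \eqref{eq:growth} and \eqref{eq:quasi}, $\varphi'(\eta)\le Ke^{-\lambda\eta}$ for large $\eta$. Hence $\theta_n$ converges exponentially to $\theta_\infty=2\varphi(\infty)$.

Finally, the equation for trajectories is analytic in $(\mu,C)$. The map from initial angle and length to the endpoint is a local diffeomorphism, by Lemma \ref{lem:decay}. The implicit function theorem gives local analytic families, and uniqueness joins them into a single family for each $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:manifold}]
Consider the trajectories from $-j\pi i$ to $j\pi i$, parameterized so that $\eta=0$ at $s=0$. A subsequence converges to a complete trajectory $\tilde\gamma$ in $\overline\Sigma\cap\{\xi\le0\}$. It lies in $\Sigma$ by Lemma \ref{lem:esc}. By \eqref{eq:quasi}, the approximating arcs cannot return to $\eta=0$ after a long excursion, so $\tilde\gamma$ runs from the lower end to the upper end.

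By Lemma \ref{lem:ends}, $\tilde\gamma$ is invariant under translation by $2\pi i$, and $\pm\tilde\gamma$ are the only complete trajectories in $\Sigma$. They project to a single periodic orbit $\gamma$. The curve $\tilde\gamma$ is simple, and has the half strip $\{\xi>0\}$ on its right. By \eqref{eq:left} it cannot touch $A$. So $\gamma$ traces a simple clockwise curve around $[z_2,z_1]$. By \eqref{eq:growth}, equation \eqref{eq:jacobi} has an exponentially growing solution along $\gamma$. Its monodromy matrix has determinant one, so $\gamma$ is hyperbolic.

If an orbit stays in $D$ in forward time, its $\omega$-limit set consists of complete orbits in $D$. So the orbit lies in $W^s(\gamma)$. The trajectory from $0$ with angle $\varphi(\infty)$ is a limit of arbitrarily long trajectories in $\Sigma$, and hence stays in $\Sigma$. It and its negative tend to opposite ends. By Lemma \ref{lem:ends} and the symmetry $\zeta\mapsto-\zeta$, every other trajectory from $0$ leaves $\Sigma$, and then escapes by Lemma \ref{lem:esc}. This proves the statements about ejection orbits.

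Next we show that the complement of $\Wc\cup W^s(\gamma)$ is open, even when $C$ is allowed to vary in the range considered. The forward orbit of a point in this complement has no collision, and either never meets $D$ or eventually leaves it. In the second case it reaches the open set $\{r>r_*,\ \dot r>\sqrt{2B(r)}\}$. Nearby orbits also reach this set without collision, and then remain in it. The first case is open as well. Indeed, an orbit which starts at radius $r>r_*$ and meets $D$ does so within time $\int_{r_*}^r(2B)^{-1/2}$, which is finite and locally bounded. So the condition of meeting $D$ is closed.

It follows that $\overline{\Wc}\subset\Wc\cup W^s(\gamma)$. For the reverse inclusion, note that along the trajectory with angle $\varphi(\infty)$, the nonzero solutions of \eqref{eq:jacobi} with $Y(0)=0$ are unbounded, by \eqref{eq:growth}. So the collision circle crosses $W^s(\gamma)$ transversally in $M_C$. By reversibility it also crosses $W^u(\gamma)$ transversally. By the inclination lemma \cite{Pa}, its backward images accumulate on all of $W^s(\gamma)$.

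Finally, $\Wc$ and $W^s(\gamma)$ are immersed surfaces in a three dimensional energy level. Their union is therefore a closed set of measure zero in each level. The union over $C<-6$ is closed in $\{C<-6\}$, and has measure zero by Fubini's theorem. This gives nowhere density.
\end{proof}

Since these proofs apply under (B) as well as (A), Theorem \ref{th:sharp}(a) is also proved.

\section{Sharpness of the threshold}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{th:sharp}(b)]
Put $u=\sqrt{3-C}$, so that $\sqrt5<u<1+\sqrt2$. First let $\mu=0$. Launch a particle from $z_2$, outward from the unit circle, with relative speed $u$. Let $\chi\in(0,\pi)$ be the angle between its relative velocity and the direction opposite to the inertial motion of $z_2$. Its Kepler energy and angular momentum are
\[
e(\chi)=\tfrac12(u^2-1)-u\cos\chi,\qquad L(\chi)=1-u\cos\chi .
\]
The energy is strictly increasing, and $e(0)<0$ because $u<1+\sqrt2$. It vanishes at an angle where $L=C/2<-1$. So for each large integer $j$ there is an angle $\chi_j$ which gives a retrograde ellipse of period $2\pi j$, with $L<-1$. The apocenter of this ellipse tends to infinity with $j$.

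The particle meets $z_2$ again at time $2\pi j$, and not before. To see this, let $\phi$ be its initial true anomaly, and let $t_0$ be the time from pericenter to that anomaly. Since $|L|>1$, we have $0<t_0<\phi<\pi/2$. The only earlier crossing of the unit circle occurs at time $2\pi j-2t_0$. At that time the angular separation from $z_2$ is $2\phi+2t_0\in(0,2\pi)$.

For $\chi$ near $\chi_j$ the period is $2\pi j+\varepsilon$, where $\varepsilon$ increases strictly with $\chi$. The particle returns to its inertial starting point after $z_2$ has advanced by $\varepsilon$. Let $\Lambda=\operatorname{Im}\big(\overline{(z-z_2)}\,\dot z\big)$. At closest approach, $\Lambda=\pm\varepsilon u\sin\chi_j+o(\varepsilon)$, with a fixed sign $\pm$. So we can choose a small interval $I_j$ around $\chi_j$ at whose endpoints this value has opposite signs.

Now let $\mu>0$ be small. In a small disk $r_2\le\delta$ we have $v^2=u^2+2\mu/r_2+O(\delta+\mu)$, and \eqref{eq:ode} gives, uniformly in $\mu$,
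\[
\frac{d^2}{dt^2}r_2^2=2v^2-\frac{2\mu}{r_2}+O(r_2v)>0,\qquad \dot\Lambda=O(r_2v).
\]
Along an orbit ejected from $m_2$ it follows that $\Lambda=O(r_2^2)$. Such an orbit therefore reaches $r_2=\delta$ in time $O(\delta)$, with its direction changed by $O(\delta)$ and with speed $u+O(\delta+\mu/\delta)$. Let $\mu\to0$ and then $\delta\to0$. We conclude that the orbit ejected at angle $\chi\in I_j$ converges to the Kepler orbit above, uniformly in $\chi$, on compact time intervals where the latter avoids the primaries.

Fix $\delta$ small, and shrink $I_j$ so that its Kepler orbits all return to $r_2<\delta/2$. For small $\mu$, the ejection orbits with $\chi\in I_j$ then return to $r_2<\delta$. By the convexity of $r_2^2$, each has a unique closest approach during that visit, which depends continuously on $\chi$ in the regularized flow. The value of $\Lambda$ there is continuous in $\chi$, and vanishes only at a collision. It has opposite signs at the endpoints of $I_j$. So $I_j$ contains the angle of an ejection-collision orbit. It remains to choose $R$ values of $j$ whose apocenters exceed $R$, with disjoint intervals $I_j$.
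\end{proof}

\appendix
\section{Remarks on the literature}\label{sec:lit}

Klein and Knauf \cite{KK} classified the bounded orbits of planar Coulomb scattering by fixed centers, using negative curvature of the Jacobi metric on a branched cover. Section \ref{sec:bvp} adapts this idea, together with standard arguments for surfaces without conjugate points. Equation \eqref{eq:jacobi} is the usual Jacobi equation of a magnetic flow. The estimates particular to the CRTBP are Lemmas \ref{lem:esc} and \ref{lem:super}.

The value $-2\sqrt2$ is the Jacobi constant of the retrograde parabola tangent to the orbit of the small primary. It appears as an endpoint of the interval on which Bolotin and MacKay \cite{BM} construct chaotic second species orbits for small $\mu$. The returning ellipses of Section \ref{sec:sharp} are the collision arcs used there. Guardia, Lamas and Seara \cite{GLS1,GLS2} construct arbitrarily large ejection-collision orbits for small $\mu$. Theorem \ref{th:sharp}(b) is an elementary statement of that kind, included only to establish sharpness. What Theorem \ref{th:sharp}(a) adds is that none of these phenomena occurs below the threshold.

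Llibre \cite{Ll} and Lacomba and Llibre \cite{LL} obtained ejection-collision orbits for small mass ratios. The analysis in \cite{SORS} concerns orbits with a fixed number of revolutions about one primary, when $C$ is large and positive. Frauenfelder and Zhao \cite{FZ} proved, for energies below the first critical value, that there is either a periodic collision orbit or infinitely many consecutive collision orbits. Guardia, Kaloshin and Zhang \cite{GKZ} proved that collision orbits become asymptotically dense in an open set as $\mu\to0$. This is consistent with Theorem \ref{th:manifold}, since their orbits follow ellipses which cross the orbit of the small primary, and such ellipses have $C>-2\sqrt2$.

\end{document}
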